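# Short proofs of the semicontinuity of dynamical degrees and of the reflection theorem for cubic fourfolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böhning, Graf von Bothmer and Sosna proved that, in a family of birational maps, the locus where a dynamical degree is at most a given number is a countable union of closed sets. We prove this in half a page from Bertini's theorem and the Jacobian criterion, without assuming that the base is smooth or that the maps are birational. Two supplements give short proofs of Xie's stronger conclusion that the locus is closed, and of the equality $\lambda_1=\lambda_2$ for suitably general compositions of reflections on a cubic fourfold.

## 1. Statements and previous work

We work over $\mathbb C$, with the Zariski topology. Varieties are irreducible.

Let $Y\subset\mathbb P^N$ be a smooth projective variety of dimension $d$ with hyperplane class $H$, and let $g\colon Y\dashrightarrow Y$ be dominant. If $p,q$ are the two projections from the graph of $g$, put
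$$\deg_j(g)=(p^*H)^{d-j}\cdot(q^*H)^j,\qquad \lambda_j(g)=\lim_{n\to\infty}\deg_j(g^n)^{1/n}\qquad(0\le j\le d).$$
The degrees are positive integers, and the limit exists [DS].

A *family* over a variety $S$ consists of:

- a closed subscheme $X\subset\mathbb P^N\times S$, smooth over $S$, with irreducible fibres of dimension $d$;
- an open set $U\subset X$ meeting every fibre;
- an $S$-morphism $f\colon U\to X$ such that every $f_s\colon X_s\dashrightarrow X_s$ is dominant.

Fix $j$ and $\alpha\in\mathbb R$, and put
$$V_\alpha=\{s\in S:\lambda_j(f_s)\le\alpha\}.$$

**Theorem A.** *For every family, $V_\alpha$ is a countable union of closed subsets of $S$.*

The main theorem of [BBS], Theorem 3.1 there, is the case where $S$ is smooth and the maps are birational.

**Theorem B.** *For every family, $V_\alpha$ is closed.*

The reflection theorem [BBS, Theorem 5.5] is stated in §4 as Theorem C.

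### Previous proofs

The proof of Theorem A in [BBS] extends an argument of Xie for surfaces [X15, Lemma 4.1]. It applies conservation of number to the closure of the relative graph and identifies the general fibre of that closure. It then restricts to curves and uses properness of Chow schemes to control the extra components of special fibres. Two inductions on the dimension of the base finish the argument.

The strongest known result is due to Xie [X24], who proved Theorem B for flat families over any integral Noetherian base. He obtains semicontinuity of mixed degrees from Raynaud–Gruson flattening and the constancy of intersection numbers. He then passes to the limit through a system of recursive inequalities for mixed degrees. Semicontinuity of projective degrees is also treated, by commutative algebra, in [CPU].

### What is new

The contribution is the proofs.

1. **Theorem A (§2).** We count simple solutions inside the domain of $f$, so the degeneration of the graph never has to be studied. There are no limit cycles, no conservation of number, no flattening and no induction on the base. The persistence of simple solutions is a classical idea. It also underlies the parameter continuation theorem [MS, BB], which we do not use.

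2. **Theorem B (§3).** We replace Xie's recursive inequalities by a single inequality of Hu [Hu], which we reprove, and a geometric series. Hu used his inequality to study the degree growth of one map. To my knowledge, the deduction of semicontinuity from it is new. We treat only the complex families defined above, not Xie's more general ones.

3. **Theorem C (§4).** In [BBS] this is proved with towers of blown-up surfaces and intersection calculations on a two-step resolution of each reflection. We replace these by one application of Bézout's theorem to a cone, which handles curves and surfaces at once.

Section 2 alone is a complete proof of the main theorem.

## 2. Proof of Theorem A

**Lemma 1.** *For every family and every integer $m\ge1$, the set $\{s\in S:\deg_j(f_s)\ge m\}$ is open.*

*Proof.* Let $P$ be the variety of $d$-tuples $h=(h_1,\dots,h_d)$ of hyperplanes in $\mathbb P^N$. For $(s,h)\in S\times P$, consider the following $d$ equations in $x\in U_s$:
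$$f_s(x)\in h_1\cap\dots\cap h_j,\qquad x\in h_{j+1}\cap\dots\cap h_d.\tag{1}$$
Call a solution *simple* if the Jacobian of these equations along $U_s$ is invertible there.

For fixed $s$ and general $h$, there are exactly $\deg_j(f_s)$ solutions, and all are simple. Indeed, the $h_i$ define general members of $d$ base-point-free systems on the graph of $f_s$. Their intersection misses the complement of $U_s$, which has dimension less than $d$, and it is transverse on $U_s$ by Bertini's theorem.

Let $I$ be the scheme of tuples $(s,h,x_1,\dots,x_m)$ in which the $x_i$ are distinct simple solutions of (1). It is locally defined by $md$ equations with invertible relative Jacobian in $(U\times_S\dots\times_SU)\times P$, which is smooth of relative dimension $md$ over $S\times P$. So $I\to S\times P$ is étale, and its image $\Omega$ is open.

The slice $\Omega_s\subset P$ is open. It is therefore nonempty exactly when it contains a general $h$, that is, exactly when $\deg_j(f_s)\ge m$. Hence the set in the lemma is the union, over $h\in P$, of the open sets $\{s:(s,h)\in\Omega\}$. ∎

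*Proof of Theorem A.* The iterate $f^n$ is defined on the open set where $x,f(x),\dots,f^{n-1}(x)\in U$. This set meets every fibre because each $f_s$ is dominant. By Lemma 1, the countably many sets
$$F_{n,m}=\{t\in S:\deg_j(f_t^n)\le m\}\qquad(n,m\in\mathbb N)$$
are closed. For $s\in V_\alpha$ put
$$Z(s)=\{t\in S:\deg_j(f_t^n)\le\deg_j(f_s^n)\text{ for all }n\}.$$
Then $s\in Z(s)\subset V_\alpha$, so $V_\alpha$ is the union of the sets $Z(s)$. Each $Z(s)$ is an intersection of sets $F_{n,m}$. Since $S$ is Noetherian, it is an intersection of finitely many of them. There are only countably many such finite intersections. ∎

## 3. First supplement: $V_\alpha$ is closed

We use two standard facts on a smooth projective variety of dimension $d$ [Laz, §1.6 and Theorem 2.2.15].

- **Hodge index theorem.** If $\Theta$ is a product of $d-2$ nef divisor classes, the form $(D,D')\mapsto D\cdot D'\cdot\Theta$ has at most one positive eigenvalue. Consequently $k\mapsto\log\lambda_k(g)$ is concave.
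- **Siu's criterion.** If $A,B$ are nef and $A^d>d\,A^{d-1}\cdot B$, then $A-B$ is big. In particular, $A-B$ has nonnegative intersection with any product of $d-1$ nef classes.

The next lemma is inequality (1.13) of [Hu], with an explicit constant. The determinant argument is the Ptolemy inequality used in [HJ, Hu]. We replace Hu's integration by a telescoping product. A similar product appears in [HS].

**Lemma 2 (Hu).** *Let $g\colon Y\dashrightarrow Y$ be as in §1 and let $0<j<d$. Choose an integer $c>d\max(\deg_1g,\deg_{d-1}g)$, and put*
$$a_n=\deg_j(g^n),\qquad b_n=\sqrt{\deg_{j-1}(g^n)\deg_{j+1}(g^n)},\qquad K=2j(d-j)c^{2d}.$$
*Then for all $n\ge1$,*
$$\left|\log\frac{a_{n+1}}{a_n}-\log\frac{a_n}{a_{n-1}}\right|\le K\,\frac{b_n}{a_n}.$$

*Proof.* Take a smooth projective birational model of $Y$ on which $g^0,\dots,g^{n+1}$ become morphisms to $Y$. Let $L_i$ be the pullback of $H$ by $g^i$. These classes are nef. If $e$ is the topological degree of $g$, the projection formula gives
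$$L_i^{d-k}\cdot L_{i+m}^k=e^i\deg_k(g^m).\tag{2}$$
By (2) and Siu's criterion, $cL_i-L_{i+1}$ and $cL_{i+1}-L_i$ are big.

Write $(A,A',B,B')=(L_0,L_1,L_n,L_{n+1})$. In a product of $d$ of these classes, deleting one prime therefore changes the value by a factor between $c^{-1}$ and $c$.

Put $T(u,v)=A^{d-j-u}A'^{\,u}B^{j-v}B'^{\,v}$. By (2) and telescoping,
$$\frac{a_n^2}{a_{n-1}a_{n+1}}=\frac{T(0,0)\,T(d-j,j)}{T(d-j,0)\,T(0,j)}=\prod_{u=0}^{d-j-1}\prod_{v=0}^{j-1}\frac{T(u,v)\,T(u+1,v+1)}{T(u+1,v)\,T(u,v+1)}.$$
Fix $u,v$, and set $\langle D,D'\rangle=D\cdot D'\cdot A^{d-j-1-u}A'^{\,u}B^{j-1-v}B'^{\,v}$. Define $x,y,z\ge0$ by
$$x^2=\langle A,B\rangle\langle A',B'\rangle,\qquad y^2=\langle A',B\rangle\langle A,B'\rangle,\qquad z^2=\langle A,A'\rangle\langle B,B'\rangle.$$
The $(u,v)$ factor of the product is $x^2/y^2$. Deleting all primes gives $x,y\ge c^{-d}a_n$ and $z\le c^db_n$.

Take the Gram matrix of $A,A',B,B'$ and replace its nonnegative diagonal entries by zeros. This does not increase the eigenvalues, so at most one eigenvalue is positive. The trace is now zero, so the determinant is at most zero. That determinant equals
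$$\big((x+y)^2-z^2\big)\big((x-y)^2-z^2\big).$$
Hence $|x-y|\le z$, and
$$\left|\log\frac{x^2}{y^2}\right|\le\frac{2z}{\min(x,y)}\le2c^{2d}\,\frac{b_n}{a_n}.$$
Summing over the $j(d-j)$ factors proves the lemma. ∎

*Proof of Theorem B.* Restrict the family to an irreducible component of the closure of $V_\alpha$. We may then assume that $V_\alpha$ is dense in $S$, and must show that $V_\alpha=S$.

By Lemma 1, the countably many sets $\{s:\deg_k(f_s^n)\le m\}$ are closed. Since $\mathbb C$ is uncountable, some point $o\in S$ lies outside all those that are proper subsets. Then
$$\deg_k(f_s^n)\le\deg_k(f_o^n)\qquad\text{for all }s,k,n.\tag{3}$$
Write $\lambda_k=\lambda_k(f_o)$. It suffices to prove the following claim.

> $(*)$ For every $r<\lambda_j$, we have $\lambda_j(f_s)\ge r$ on a nonempty open subset of $S$.

Indeed, that open set meets $V_\alpha$, so $r\le\alpha$. Thus $\lambda_j\le\alpha$, and (3) gives $V_\alpha=S$.

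The claim is trivial for $j=0$. For $j=d$ it follows from Lemma 1, since $\lambda_d(f_s)=\deg_d(f_s)/\deg X_s$ and $\deg X_s$ is constant. If it holds at both ends of an interval on which $k\mapsto\log\lambda_k$ is affine, then it holds throughout that interval, by concavity of $k\mapsto\log\lambda_k(f_s)$. So we may assume that $0<j<d$ and $\lambda_j^2>\lambda_{j-1}\lambda_{j+1}$.

Increasing $r$ if necessary, choose $\beta$ and $R$ with
$$\sqrt{\lambda_{j-1}\lambda_{j+1}}<\beta<r<R<\lambda_j.$$
Let $a_n(s),b_n(s)$ be the numbers in Lemma 2 for $f_s$. By (3), one constant $K$ works for all $s$. Choose $M$ such that
$$K\sum_{n\ge M}(\beta/r)^n\le\log(R/r)$$
and such that, for $s=o$,
$$b_n(s)\le\beta^n\ \ (n\ge M),\qquad a_M(s)\ge r^M,\qquad a_M(s)\ge R\,a_{M-1}(s).\tag{4}$$
This is possible: the last condition holds for infinitely many $M$ because $R<\lambda_j$, and the others hold for all large $M$.

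By (3), the inequalities (4) hold on the whole open set $\{s:a_M(s)\ge a_M(o)\}$. For such $s$, we show by induction that $a_n(s)\ge r^n$ for all $n\ge M$. If this holds for the indices $M,\dots,n$, summing Lemma 2 over them gives
$$\log\frac{a_{n+1}(s)}{a_n(s)}\ \ge\ \log R-K\sum_{i=M}^n(\beta/r)^i\ \ge\ \log r.$$
This completes the induction. Hence $\lambda_j(f_s)\ge r$, which proves $(*)$. ∎

## 4. Second supplement: reflections on a cubic fourfold

Now let $X\subset\mathbb P^5$ be a smooth cubic fourfold and let $p\in X$. Choose coordinates with $p=(1:0:\dots:0)$ and
$$X=\{x_1x_0^2+Qx_0+G=0\},$$
where $Q$ and $G$ are forms of degrees $2$ and $3$ in $x_1,\dots,x_5$. The tangent hyperplane at $p$ is $\{x_1=0\}$. The lines on $X$ through $p$ are parametrized by
$$C_p=\{x_1=Q=G=0\}\subset\mathbb P^4.$$

Projection from $p$ is a morphism $\mathrm{Bl}_pX\to\mathbb P^4$. Let $\Sigma_p$ be the preimage of $C_p$. It is the strict transform of the cone of lines through $p$. Off $\Sigma_p$ the projection is a finite double cover, and its covering involution is the *reflection* $\sigma_p$.

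### The statement

Given points $p_1,p_2,\dots$ of $X$, put $\sigma_i=\sigma_{p_i}$ and $g_i=\sigma_i\circ\dots\circ\sigma_1$, with $g_0=\mathrm{id}$. Let $W_0$ be a very general two-dimensional linear section of $X$, and let $\Gamma_0$ be a very general hyperplane section of $W_0$. Let $W_i$ and $\Gamma_i$ be their strict transforms under $g_i$.

We use the genericity hypothesis of [BBS] in the following form. For every $i\ge1$:

- **(a)** The strict transform of $W_{i-1}$ in $\mathrm{Bl}_{p_i}X$ meets $\Sigma_{p_i}$ in a finite set.
- **(b)** Either $p_i\notin W_{i-1}$, or for some $1\le k<i$ the map $\sigma_{i-1}\circ\dots\circ\sigma_{k+1}$ is a local isomorphism at $p_k$ sending $p_k$ to $p_i$.
- **(c)** The map $W_0\dashrightarrow\mathrm{Bl}_{p_i}X$ induced by $g_{i-1}$ sends no curve into $\Sigma_{p_i}$.

These conditions are compared with the wording of [BBS] after the proof.

**Theorem C.** *Under (a)–(c), $\deg_1(g_i)=\deg_2(g_i)$ for all $i$. In particular, if the sequence $(p_i)$ has period $\ell$, then $\lambda_1(g_\ell)=\lambda_2(g_\ell)$.*

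### The proof

**Lemma 3.** *Let $Z\subset X$ be a subvariety of dimension $j\ge1$, not contained in the tangent hyperplane at $p$. Let $Z'$ be its strict transform under $\sigma_p$. Suppose that the closure of the projection of $Z$ meets $C_p$ in dimension at most $j-2$, which for $j=1$ means that it misses $C_p$. Then*
$$\deg Z'=2\deg Z-3\operatorname{mult}_pZ,\qquad \operatorname{mult}_pZ'=\deg Z-2\operatorname{mult}_pZ.$$

*Proof.* The varieties $Z$ and $Z'$ push forward to the same $j$-cycle $\zeta$ on $\mathbb P^4$. Projection from a point lowers the degree by the multiplicity at that point [Mum, §5A]. Thus
$$\deg\zeta=\deg Z-\operatorname{mult}_pZ=\deg Z'-\operatorname{mult}_pZ'.\tag{5}$$

Intersect $X$ with the cone over $\zeta$ with vertex $p$. Off the tangent hyperplane, the intersection cycle is the pullback of $\zeta$ under the double cover, namely $Z+Z'$.

No component of the intersection lies in the tangent hyperplane. The rulings of the cone in that hyperplane form a family of dimension $j-1$. Each meets $X$ in a finite set, except for those lying on $X$, which form a family of dimension at most $j-2$. So this part of the intersection has dimension less than $j$.

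Bézout's theorem now gives $\deg Z+\deg Z'=3\deg\zeta$. Together with (5), this yields both formulas. ∎

*Proof of Theorem C.* By generality, neither $W_{i-1}$ nor $\Gamma_{i-1}$ lies in the tangent hyperplane at $p_i$. Lemma 3 applies to $W_{i-1}$ by (a). It also applies to $\Gamma_{i-1}$. Indeed, by (c) there are only finitely many points at which $W_0\dashrightarrow\mathrm{Bl}_{p_i}X$ is undefined or takes a value in $\Sigma_{p_i}$, and $\Gamma_0$ avoids them.

Let $(Z_i)$ be either of the sequences $(W_i)$ and $(\Gamma_i)$. Put
$$\delta_i=\deg Z_i,\qquad t_i=\operatorname{mult}_{p_i}Z_i,\qquad e_i=\operatorname{mult}_{p_i}Z_{i-1}.$$
Then
$$\delta_0=3,\qquad \delta_i=2\delta_{i-1}-3e_i,\qquad t_i=\delta_{i-1}-2e_i.$$
In the first case of (b), $e_i=0$ for both sequences. In the second case, $e_i=t_k$ for both, since local isomorphisms preserve multiplicity. The two sequences therefore obey the same recursion with the same initial value, and
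$$\deg_1(g_i)=\deg\Gamma_i=\deg W_i=\deg_2(g_i).$$
In the periodic case $g_{n\ell}=g_\ell^{\,n}$, which gives the last assertion. ∎

### Comparison with the hypothesis of [BBS]

Assumption 5.4 of [BBS] requires $W_{i-1}$ to miss $p_i$ and to meet the cone of lines through $p_i$ in finitely many points. It allows one exception, which is the second case of (b), written $i=\tau(k)$ there. In that case only finitely many tangent directions of $W_{i-1}$ at $p_i$ may be directions of lines on $X$. This gives (a) and (b).

Condition (c) is used in their proof as the statement that "$F_{i+1}$ lies over points in $S_0$". It follows from the assumption as the authors explain it directly after stating it: a point to which a curve has been contracted stays where the following reflections are local isomorphisms, until it lands on the centre of the next reflection.

To check this, we show inductively that $g_{i-1}$ maps each curve of $W_0$ nonconstantly either to $X$ or to the exceptional divisor over such a travelling point. If the curve lies over a travelling point other than $p_i$, then $\sigma_i$ is a local isomorphism at that point. The point is thus off the cone of lines, which is the indeterminacy locus in their setting, and the property persists. In every other case the curve maps nonconstantly to $\mathrm{Bl}_{p_i}X$, and so by (a) it does not map into $\Sigma_{p_i}$. Since $\sigma_i$ is an automorphism off $\Sigma_{p_i}$, the property again persists. In both cases (c) holds for that curve.
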